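\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\IN{{\mathbb N}}
\def\IZ{{\mathbb Z}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Sup}{\mathrm{Sup}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title{The Theory of the $K$-Degrees is Second-order Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
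\maketitle

\begin{abstract}
A real is called \emph{$K$-reducible} to another real if, up to an additive constant, none of its prefixes has larger prefix-free complexity than the equally long prefix of the other one. Plain complexity and conditional complexity lead in a similar way to $C$-reducibility and $rK$-reducibility. It has been an open problem whether the first-order theory of the $K$-degrees is decidable. We prove the following:
\begin{itemize}
\item
the first-order theories of the $K$-degrees, the $C$-degrees, and the $rK$-degrees are computably isomorphic to true second-order arithmetic,
\item
the first-order theories of the $K$-degrees, the $C$-degrees, and the $rK$-degrees of left-computable numbers are hereditarily undecidable.
\end{itemize}
The first result rests on a coding theorem: every countable relation on the degrees of sufficiently sparse reals is uniformly definable from parameters. In the proof of the second result information is released in small hops that are separated by waiting periods, an idea that we take from the construction of nearly computable numbers by Hertling and Janicki.
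\end{abstract}

\section{Introduction}
\label{section:intro}

A real $x$, that is, an infinite binary sequence, is called \emph{$K$-reducible} to a real $y$ if $K(x\rs n)\leq K(y\rs n)+O(1)$, where $K$ is prefix-free Kolmogorov complexity. Downey, Hirschfeldt, and LaForte~\cite{DHL2004} introduced this relation, together with $C$-reducibility and $rK$-reducibility, as a measure of relative randomness. Let $\DD_K$, $\DD_C$, and $\DD_{rK}$ be the resulting partial orders of degrees.

Several structural facts about $\DD_K$ are known. It contains a minimal pair (Csima and Montalb\'an~\cite{CM2006}) and a pair without an upper bound (Miller and Yu~\cite{MY2008}), every countable distributive lattice embeds into it (Merkle and Stephan~\cite{MS2007}), and it has no maximal element (Liu~\cite{Liu2026}). The decision problem for its first-order theory was recently studied by Wang~\cite{Wang2026}. He proved that the existential theory is decidable, even with a symbol for incompatibility. For the full theory he gave sufficient conditions for undecidability, stated that he expects it to be undecidable, and left the problem open. The closest earlier undecidability result is due to Downey, Hirschfeldt, and LaForte~\cite{DHL2007}. It concerns the Solovay degrees of left-computable numbers, which by a result of Barmpalias~\cite{Bar2013} are not elementarily equivalent to the $K$-degrees of these numbers.

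In this article we solve the problem and obtain the following results.
\begin{itemize}
\item
The theory of $\DD_K$ is computably isomorphic to true second-order arithmetic, and so are the theories of $\DD_C$ and $\DD_{rK}$. This is the analogue of Simpson's theorem on the Turing degrees~\cite{Sim1977}.
\item
All three theories remain undecidable when only the degrees of left-computable numbers are admitted.
\end{itemize}
We do not determine the exact complexity of the theories in the second result.

The second result uses the mechanism by which Hertling and Janicki~\cite{HJ2026} construct nearly computable numbers; it goes back to Downey and LaForte~\cite{DL2002}. A large jump of an approximation is cut into small hops, and each hop is held back until an observer has caught up with the previous one. Hence the observer never lags behind by more than a bounded number of hops. For us the observer is a prefix of another real. A bounded number of missed hops then costs $O(1)$ bits, and the three reducibilities ignore such a cost. For left-computable numbers we use the mechanism literally, in order to prescribe complexities and to construct common lower bounds. For arbitrary reals we use sparse coding with a fixed timetable, in the style of~\cite{MS2007,Wang2026}. Neither the priority tree nor any theorem of~\cite{HJ2026} is needed. The other main ingredient is the idea of Slaman and Woodin~\cite{SW1986} of hiding information in a generic object at places that are addressed by the prefixes of given reals.

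Section~\ref{section:basic} fixes notation, and in Section~\ref{section:main} we state the results, among them a coding theorem. This theorem is proved in Section~\ref{section:proof-coding} and applied to second-order arithmetic in Section~\ref{section:arithmetic}. The last two sections treat left-computable numbers and can be read independently of Sections~\ref{section:proof-coding} and~\ref{section:arithmetic}. Section~\ref{section:levels} contains two hop constructions, and in Section~\ref{section:graphs} we use them for coding finite graphs.

\section{Basic Notions and Facts}
\label{section:basic}

Let $\Sigma:=\{0,1\}$. A \emph{real} is an element of $\Sigma^\IN$, and $x\rs n$ is the prefix of $x$ of length $n$. For a real number $\alpha$ we let $\alpha\rs n$ consist of the first $n$ binary digits of its fractional part. A real number is \emph{left-computable} if some computable, nondecreasing sequence of dyadic numbers converges to it. ``Almost all'' means ``all but finitely many''.

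We write $C$ and $K$ for plain and prefix-free complexity; see~\cite{DH2010} for the following facts. On strings of length $n$ the two differ by $O(\log n)$, and $C(\sigma\mid\tau)\leq K(\sigma\mid\tau)+O(1)$. For each $\tau$ and $d$, fewer than $2^{d+1}$ strings $\sigma$ satisfy $C(\sigma\mid\tau)\leq d$. Finally, symmetry of information says that
\begin{equation}
\label{eq:soi}
 K(\sigma,\tau)=K(\sigma)+K(\tau\mid\sigma,K(\sigma))+O(1).
\end{equation}

\begin{definition}[Downey, Hirschfeldt, and LaForte~\cite{DHL2004}]
For reals $x,y$ and $c\in\IN$ we write
\begin{align*}
 x\leq_K^c y &\quad\text{if}\quad (\forall n)\ K(x\rs n)\leq K(y\rs n)+c,\\
 x\leq_C^c y &\quad\text{if}\quad (\forall n)\ C(x\rs n)\leq C(y\rs n)+c,\\
 x\leq_{rK}^c y &\quad\text{if}\quad (\forall n)\ C(x\rs n\mid y\rs n)\leq c.
\end{align*}
For $r\in\{K,C,rK\}$ we write $x\leq_r y$ if $x\leq_r^c y$ for some $c$. The partial order of the equivalence classes of $\leq_r$ is denoted by $\DD_r$.
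\end{definition}

Using $K$ instead of $C$ in the third line gives the same relation $\leq_{rK}$. Clearly, $x\leq_{rK}y$ implies both $x\leq_K y$ and $x\leq_C y$. The degree $\mathbf{0}$ of the real $000\ldots$ is the least element of $\DD_r$, and we call its members \emph{trivial}. For fixed $c$ the relation $\leq_r^c$ is a closed subset of $\Sigma^\IN\times\Sigma^\IN$. This has the following consequence.

\begin{lemma}
\label{lemma:category}
Let $\Phi$ be a continuous function from a Polish space to $\Sigma^\IN$, and let $w$ be a real. If the set of all $p$ with $w\not\leq_r\Phi(p)$ is dense, then it is comeager.
\end{lemma}

\begin{proof}
Each of the sets $\{p\colon w\leq_r^c\Phi(p)\}$ is closed and has empty interior.
\end{proof}

We also need the Kuratowski--Ulam theorem in the following form~\cite{Kec1995}: an analytic subset of a product of two Polish spaces is meager if all of its sections over points of the first factor are meager.

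\section{Main Results}
\label{section:main}

All formulas about degrees are first-order formulas in the language $\{\leq\}$.

\begin{theorem}
\label{theorem:main}
For each $r\in\{K,C,rK\}$ the theory of $\DD_r$ is computably isomorphic to the set of true sentences of second-order arithmetic. In particular, it is undecidable.
\end{theorem}

We shall deduce this from a coding theorem. Its statement uses the following timetable:
\[ e_k:=2^{4^{k+1}+1},\qquad t_0:=1,\qquad t_{k+1}:=2^{t_k+e_k}. \]

\begin{definition}
For a real $X$ let $\wh X$ be the real that has the bit $X(k)$ at position $t_k$, for every $k$, and the bit $0$ at all other positions. A degree is called \emph{sparse} if it contains a real of the form $\wh X$.
\end{definition}

\begin{theorem}
\label{theorem:coding}
For every $n\geq1$ there is a formula $\theta_n(w_1,\ldots,w_n;\bar p)$ with the following property. For each $r\in\{K,C,rK\}$, every nonempty, countable, $n$-ary relation on the sparse degrees is defined in $\DD_r$ by $\theta_n$ with suitable parameters $\bar p$.
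\end{theorem}

The theory of a structure is called \emph{hereditarily undecidable} if it has no decidable subset that contains all logically valid sentences.

\begin{theorem}
\label{theorem:left}
Let $\preceq$ be a preorder on the left-computable numbers such that, for all left-computable $\alpha$ and $\beta$,
\begin{equation}
\label{eq:sandwich}
 \alpha\leq_{rK}\beta\ \Longrightarrow\ \alpha\preceq\beta\ \Longrightarrow\ C(\alpha\rs n)\leq C(\beta\rs n)+O(\log n).
\end{equation}
Then the theory of the partial order of $\preceq$-degrees is hereditarily undecidable. In particular, this holds for the $K$-degrees, the $C$-degrees, and the $rK$-degrees of left-computable numbers.
\end{theorem}

\section{Proof of Theorem~\ref{theorem:coding}}
\label{section:proof-coding}

In this section and the next one we fix $r\in\{K,C,rK\}$ and omit it from $\leq_r$ and $\leq_r^c$. The proof has five parts:
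\begin{enumerate}
\item[\ref{subsection:1}] An outline, and tables
\item[\ref{subsection:2}] What a slow real learns during a waiting period
\item[\ref{subsection:3}] Hiding a real in a table
\item[\ref{subsection:4}] A definable set of indices
\item[\ref{subsection:5}] Attaching arbitrary values to the indices
\end{enumerate}

\subsection{An outline, and tables}
\label{subsection:1}

An inequality between complexities is not a reduction procedure, and in $\DD_K$ joins need not exist and lower cones can be uncountable. Therefore we work below reals that release their information according to the timetable. There the lower cones are countable, and an upper bound of two reals can combine their bits. We first define the degrees of $\wh A_0,\wh A_1,\ldots$ for a generic sequence $(A_i)_i$. Then we use $A_i$ as the key of a one-time pad in order to attach any given sparse degree to $\wh A_i$.

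Let $I:=\{(m,\sigma)\in\IN\times\Sigma^*\colon m\leq|\sigma|\}$. A \emph{table} is a function $F\colon I\to\Sigma$. The \emph{level} of its entry $F(m,\sigma)$ is $|\sigma|$, so there are $(k+1)2^k$ entries of level $k$. We write $0$ for the table whose entries are all zero. For tables $F,G$ we define a real $[F,G]$ as follows. For each $k$, starting at position $t_k$, we write the entries of $F$ of level $k$ in lexicographic order, followed by those of $G$. This block ends before position $t_{k+1}$. All remaining bits are $0$.

A sequence $\bX=(X_i)_i$ of reals is also regarded as the table $(m,\sigma)\mapsto X_m(|\sigma|)$. The sequence $\bX^{(i)}$ arises from $\bX$ by replacing every member except $X_i$ by $000\ldots$. We call a real $z$ \emph{slow} if $C(z\rs t_k)\leq4^k$ for almost all $k$.

\begin{lemma}
\label{lemma:tables}
\begin{enumerate}
\item
We have $\wh X\leq X$, and $\wh X$ is trivial only if $X$ is trivial.
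\item
Changing finitely many bits of a real does not change its degree. Setting its bits in a decidable set of positions to $0$ yields a real below it.
\item
The reals $[\bX^{(i)},0]$ and $\wh X_i$ have the same degree.
\item
Every real $z\leq[F,G]$ is slow. In particular, every $\wh X$ is slow.
\end{enumerate}
\end{lemma}

\begin{proof}
One can compute $\wh X\rs n$ from $X\rs n$, and $X\rs k$ from $\wh X\rs t_k$. As $0^k$ and $0^{t_k}$ can be computed from each other, the first assertion follows. The second one is clear. For the third one let $t_k\leq n<t_{k+1}$. The prefix of length $n$ of either real determines $n$ and $X_i(i)\ldots X_i(k-1)$, and it can be computed from these data and $i+1$ further bits. The fourth assertion follows from $K([F,G]\rs t_k)=O(k2^k)$.
\end{proof}

\subsection{What a slow real learns during a waiting period}
\label{subsection:2}

The next lemma says that a slow upper bound of $x$ has caught up with $x\rs t_k$ by the time $t_{k+1}$. We claim no novelty for its method, which is to store a short description in the length of a prefix. Merkle and Stephan~\cite{MS2007}, Barmpalias and Vlek~\cite{BV2011}, and Wang~\cite{Wang2026} have closely related results on the lower cones of reals of low complexity. The counting in the case $r=C$ is modelled on Chaitin~\cite{Cha1976}.

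For a real $z$ let $z^{[k]}$ be the pair $(z\rs t_{k+1},K(z\rs t_{k+1}))$ if $r=K$, and the string $z\rs t_{k+1}$ otherwise.

\begin{lemma}
\label{lemma:waiting}
For every $c$ there is a $d$ such that $x\leq^c z$ and $C(z\rs t_{k+1})\leq4^{k+1}$ imply $C(x\rs t_k\mid z^{[k]})\leq d$.
\end{lemma}

\begin{proof}
For $r=rK$ this is immediate. For the other two cases let $y:=z\rs t_{k+1}$. Uniformly in $k$, we enumerate without repetitions the strings of length $t_{k+1}$ with plain complexity at most $4^{k+1}$. Let $e<e_k$ be the position of $y$ in this enumeration, and let $l:=t_k+e$. Since $t_k\leq l<t_{k+1}$, the number $l$ and the string $y$ can be computed from each other. All constants $O(1)$ in this proof are independent of $x,z,k$, and $c$.

Let $r=K$. From $x\rs l$ one computes $y$ and $x\rs t_k$, and from $y$ one computes $z\rs l$. Hence
\[ K(y,x\rs t_k)\leq K(x\rs l)+O(1)\leq K(z\rs l)+c+O(1)\leq K(y)+c+O(1). \]
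By \eqref{eq:soi} we obtain $K(x\rs t_k\mid y,K(y))\leq c+O(1)$.

Let $r=C$. Each of the $2^l$ numbers $n$ with $2^l\leq n<2^{l+1}$ lies between $t_k$ and $t_{k+1}$. From such an $n$ one computes $l$, hence $y$, hence $z\rs n$. Therefore $C(z\rs n)\leq l+O(1)$ and $C(x\rs n)\leq l+c'$, where $c'=c+O(1)$. Consider the set of all strings of length $t_k$ which, for every such $n$, have an extension of length $n$ with plain complexity at most $l+c'$. This set contains $x\rs t_k$. It has fewer than $2^{l+c'+1}/2^l=2^{c'+1}$ elements, and it can be enumerated from $y$ and $c'$. So $C(x\rs t_k\mid y)$ is bounded in terms of $c$.
\end{proof}

\begin{corollary}
\label{corollary:countable}
If $z$ is slow, then for each $c$ only finitely many reals $x$ satisfy $x\leq^c z$. Hence only countably many reals lie below $z$.
\end{corollary}

\begin{proof}
For every sufficiently large $k$ these reals have fewer than $2^{d+1}$ different prefixes of length $t_k$.
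\end{proof}

\begin{corollary}
\label{corollary:combine}
Let $z$ be slow, and let $x,x'\leq z$. Let $X$ be a real such that some partial computable function maps $(x\rs t_{k+1},x'\rs t_{k+1})$ to $X(k)$, for almost all $k$. Then $\wh X\leq z$.
\end{corollary}

\begin{proof}
Let $k$ be large and $t_{k+1}\leq n<t_{k+2}$. By Lemma~\ref{lemma:waiting}, from $z^{[k]}$ and $O(1)$ bits one computes $x\rs t_k$ and $x'\rs t_k$, hence $X\rs k$. Only two hops of $\wh X\rs n$ can still be missing, namely the bits $X(k)$ and $X(k+1)$. So $\wh X\rs n$ can be computed from $z^{[k]}$, $n$, and $O(1)$ bits. For $r\neq K$ this shows $\wh X\leq_{rK}z$, which suffices. For $r=K$ and $y:=z\rs t_{k+1}$ we use that a shortest program for $y$ yields both $y$ and $K(y)$. With \eqref{eq:soi} we obtain
\begin{align*}
 K(\wh X\rs n)&\leq K(y)+K(n\mid y,K(y))+O(1)\\
 &=K(y,n)+O(1)\leq K(z\rs n)+O(1). \qedhere
\end{align*}
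\end{proof}

\subsection{Hiding a real in a table}
\label{subsection:3}

As in Slaman--Woodin coding~\cite{SW1986}, we place the bits of a real $Q$ into a generic table at entries that are addressed by the prefixes of given reals $u_m$.

\begin{lemma}
\label{lemma:hiding}
Let $u_0,u_1,\ldots$ be reals and $F_0,F_1,\ldots$ be tables such that no $u_m$ is arithmetical in any $F_i$. Then there exist a table $P$ and a real $Q$ such that
\begin{enumerate}
\item
for every $m$ we have $P(m,u_m\rs k)=Q(k)$ for almost all $k$,
\item
for every $i$ we have $\wh Q\not\leq[F_i,P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
To each point $(Q,G,s)$ of the Polish space $\Sigma^\IN\times\Sigma^I\times\IN^\IN$ we assign the table
\[ P_{Q,G,s}(m,\sigma):=\begin{cases}
 0 & \text{if }|\sigma|<s(m),\\
 Q(|\sigma|) & \text{if }|\sigma|\geq s(m)\text{ and }\sigma\text{ is a prefix of }u_m,\\
 G(m,\sigma) & \text{otherwise}.
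\end{cases} \]
This assignment is continuous, and the first assertion holds at every point. By Baire's theorem it suffices to show, for fixed $F:=F_i$ and fixed $c$, that the closed set
\[ \mathcal{Z}:=\{(Q,G,s)\colon\wh Q\leq^c[F,P_{Q,G,s}]\} \]
has empty interior.

Suppose that $(Q',G',s')$ is an interior point, and let $P':=P_{Q',G',s'}$. We choose $M\geq1$ and $k_0\geq\max\{M,s'(0),\ldots,s'(M-1)\}$ such that $\mathcal{Z}$ contains every $(Q,G,s)$ for which $Q\rs k_0=Q'\rs k_0$, $s\rs M=s'\rs M$, and $G$ agrees with $G'$ below level $k_0$. We say that a pair $(Q,P)$ \emph{fits} a tuple $\bar v=(v_0,\ldots,v_{M-1})$ of reals if
\begin{itemize}
\item
$Q\rs k_0=Q'\rs k_0$, and $P(m,\sigma)=P'(m,\sigma)$ whenever $m<M$ and $|\sigma|<k_0$,
\item
$P(m,\sigma)=0$ whenever $m\geq M$,
\item
$P(m,v_m\rs k)=Q(k)$ whenever $m<M$ and $k\geq k_0$.
\end{itemize}
Let $\mathcal{V}$ be the set of all $\bar v$ such that every pair $(Q,P)$ that fits $\bar v$ satisfies $\wh Q\leq^c[F,P]$.

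\smallskip
\emph{Claim 1: The tuple $\bar u:=(u_0,\ldots,u_{M-1})$ belongs to $\mathcal{V}$.}

Let $(Q,P)$ fit $\bar u$. Let $G$ agree with $G'$ below level $k_0$ and with $P$ elsewhere. For $N\in\IN$ let $s_N$ agree with $s'$ below $M$ and have the value $N$ elsewhere. Then $(Q,G,s_N)\in\mathcal{Z}$, and $P_{Q,G,s_N}$ converges to $P$ as $N\to\infty$. Since $\leq^c$ is closed, Claim 1 follows.

\smallskip
\emph{Claim 2: There are $\bar v^0,\bar v^1,\ldots\in\mathcal{V}$ converging to $\bar u$ such that, for each $m<M$, the reals $u_m,v_m^0,v_m^1,\ldots$ are pairwise distinct.}

Let $k\geq k_0$. Any choice of $Q\rs k$ and of the entries of $P$ below level $k$ that respects the three conditions can be extended by zeros to a fitting pair. Hence $\bar v\notin\mathcal{V}$ if, and only if, for some $k\geq k_0$ some such finite choice violates the inequality defining $\wh Q\leq^c[F,P]$ at a length $n\leq t_k$. For given $k$ this depends only on the strings $v_m\rs k$, and it can be decided with $F$ and the halting problem $\emptyset'$. So $\mathcal{V}$ is a $\Pi^0_1$ class relative to $F\oplus\emptyset'$.

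For each $j$ the tuples in $\mathcal{V}$ that agree with $\bar u$ on the first $j$ bits of every component form a class of the same kind, which is nonempty by Claim 1. Its leftmost member $\bar v^j$ (with the components interleaved) is arithmetical in $F$. By the assumption of the lemma, $v_m^j\neq u_m$ for all $m<M$. The tuples $\bar v^j$ converge to $\bar u$, so a suitable subsequence has the property in Claim 2.

\smallskip
By Claim 2, each $v_m^j$ is an isolated point of $\{v_m^0,v_m^1,\ldots\}$. So we can choose $k_0\leq l_0<l_1<\cdots$ such that, for $m<M$ and $j'\neq j$, the string $v_m^j\rs l_j$ is not a prefix of $v_m^{j'}$. Let $P$ be the table that agrees with $P'$ at all $(m,\sigma)$ with $m<M$ and $|\sigma|<k_0$, has the value $1$ at all $(m,v_m^j\rs l_j)$ with $m<M$ and $j\in\IN$, and has the value $0$ elsewhere. Let $Q_j$ begin with $Q'\rs k_0$ and continue with zeros, except for a single $1$ at position $l_j$. Then $(Q_j,P)$ fits $\bar v^j$. Hence $\wh Q_j\leq^c[F,P]$ for all $j$. As the $Q_j$ are pairwise distinct and $[F,P]$ is slow, this contradicts Corollary~\ref{corollary:countable}.
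\end{proof}

\subsection{A definable set of indices}
\label{subsection:4}

\begin{lemma}
\label{lemma:generic}
Comeager many sequences $\bA=(A_i)_i$ of reals have the following properties, for all $i$.
\begin{enumerate}
\item
The real $\wh A_i$ is not trivial.
\item
For $j\neq i$ every common lower bound of $\wh A_i$ and $\wh A_j$ is trivial.
\item
If $u\leq[\bA,0]$ and $u$ is arithmetical in $A_i$, then $u\leq\wh A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{corollary:countable} there are only countably many trivial reals. This settles the first property. For given $i$ and $j$, the second and the third property fail on analytic sets. By the Kuratowski--Ulam theorem we may therefore fix $A_i$ and let only the other members of $\bA$ vary. The choices in which these members contain only finitely many ones altogether are dense. For any such choice $\wh A_j$ is trivial, and $[\bA,0]$ has the degree of $\wh A_i$ by Lemma~\ref{lemma:tables}.

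For the second property we now apply Lemma~\ref{lemma:category} to the function $\bA\mapsto\wh A_j$ and to each of the countably many nontrivial reals below $\wh A_i$. For the third property we apply it to the function $\bA\mapsto[\bA,0]$ and to each of the countably many reals that are arithmetical in $A_i$ but not below $\wh A_i$.
\end{proof}

As a substitute for joins we use the abbreviation
\[ w\leq u\vee_b p\quad:\Longleftrightarrow\quad(\forall z)\ \bigl((u\leq z\wedge p\leq z\wedge z\leq b)\to w\leq z\bigr). \]
Let $\mathrm{Index}(g;a,b,p,q)$ be the formula saying that $g$ is a maximal element of the set of all $u\leq a$ for which $q\leq u\vee_b p$ fails. In formulas we identify reals with their degrees.

\begin{lemma}
\label{lemma:index}
Let $\bA$ be as in Lemma~\ref{lemma:generic}. With suitable parameters, $\mathrm{Index}$ defines the set of the degrees of $\wh A_0,\wh A_1,\ldots$.
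\end{lemma}

\begin{proof}
The reals $\wh A_i$ are pairwise incomparable and lie below $a:=[\bA,0]$. Consider the reals $u\leq a$ that are not below any $\wh A_i$. There are only countably many of them, and $a$ is one of them. We list them as $u_0,u_1,\ldots$. By Lemma~\ref{lemma:generic}.3, no $u_m$ is arithmetical in any of the tables $F_i:=\bA^{(i)}$. We take $P$ and $Q$ from Lemma~\ref{lemma:hiding} and set
\[ b:=[\bA,P],\qquad p:=[0,P],\qquad q:=\wh Q. \]

Let $u_m,p\leq z\leq b$. Then $z$ is slow, and for almost all $k$ the bit $Q(k)=P(m,u_m\rs k)$ can be read off from $u_m\rs t_{k+1}$ and $p\rs t_{k+1}$. By Corollary~\ref{corollary:combine} we have $q\leq z$. Thus $q\leq u_m\vee_b p$.

Now let $u\leq\wh A_i$. Then $z:=[\bA^{(i)},P]$ satisfies $u,p\leq z\leq b$ by Lemma~\ref{lemma:tables}, and $q\not\leq z$ by the choice of $P$ and $Q$. Thus $q\leq u\vee_b p$ fails.

So the set in the definition of $\mathrm{Index}$ is the union of the lower cones of the $\wh A_i$. Its maximal elements are the degrees of the $\wh A_i$.
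\end{proof}

\subsection{Attaching arbitrary values to the indices}
\label{subsection:5}

Let $\mathrm{Value}(g,w;x,b,p)$ be the formula saying that $w$ is the greatest degree with $w\leq x$ and $w\leq g\vee_b p$.

\begin{lemma}
\label{lemma:value}
Let $\bX$ be any sequence of reals. For comeager many $\bA$ there are $x,b,p$ such that, for every $i$, the degree of $\wh X_i$ is the unique $w$ with $\mathrm{Value}(\wh A_i,w;x,b,p)$.
\end{lemma}

\begin{proof}
Let $\bA+\bX$ be the bitwise sum modulo $2$. We set
\[ x:=[\bX,0],\qquad b:=[\bA,\bA+\bX],\qquad p:=[0,\bA+\bX]. \]
Then $\wh X_i\leq x$. For $k\geq i$ the bit $X_i(k)$ is the sum of the bit $A_i(k)$ of $\wh A_i\rs t_{k+1}$ and the bit $A_i(k)+X_i(k)$ of $p\rs t_{k+1}$. So Corollary~\ref{corollary:combine} gives $\wh X_i\leq\wh A_i\vee_b p$, for every $\bA$.

The real $\Phi_i(\bA):=[\bA^{(i)},\bA+\bX]$ lies above $\wh A_i$ and $p$ and below $b$. Hence it remains to show, for comeager many $\bA$, that $w\leq x$ and $w\leq\Phi_i(\bA)$ imply $w\leq\wh X_i$. The real $x$ is slow and does not depend on $\bA$. So there are only countably many pairs $(i,w)$ with $w\leq x$ and $w\not\leq\wh X_i$. Let us fix one. If $\bA$ differs from $\bX$ in only finitely many bits, then $\Phi_i(\bA)$ is a finite variant of $[\bX^{(i)},0]$, and therefore $w\not\leq\Phi_i(\bA)$. These $\bA$ are dense. By Lemma~\ref{lemma:category} we have $w\not\leq\Phi_i(\bA)$ for comeager many $\bA$.
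\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:coding}]
Let $\theta_n$ be the formula
\[ (\exists g)\ \Bigl(\mathrm{Index}(g;a,b,p,q)\wedge\bigwedge_{\nu=1}^n\mathrm{Value}(g,w_\nu;x_\nu,b_\nu,p_\nu)\Bigr). \]
Given the relation, we choose sequences $\bX^1,\ldots,\bX^n$ such that it consists of the tuples of degrees of $(\wh{X^1_i},\ldots,\wh{X^n_i})$, for $i\in\IN$. Repetitions are allowed. By Baire's theorem there is an $\bA$ that is as in Lemma~\ref{lemma:generic} and, for each of $\bX^1,\ldots,\bX^n$, as in Lemma~\ref{lemma:value}. Lemmas~\ref{lemma:index} and~\ref{lemma:value} provide the parameters.
\end{proof}

\section{Definable Standard Models of Second-order Arithmetic}
\label{section:arithmetic}

By Theorem~\ref{theorem:coding}, some parameters define a copy of $(\IN,+,\cdot)$. Other parameters may define a nonstandard model, whose elements need not be sparse. We can exclude such models because every nonzero degree bounds a nonzero sparse degree.

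\begin{lemma}
\label{lemma:subsets}
Let $G$ be a set of nonzero degrees such that no two distinct members of $G$ have a nonzero common lower bound. Then every countable subset $S$ of $G$ is, for suitable $\bar q$, equal to
\[ G[\bar q]:=\{g\in G\colon(\exists w)\ (\theta_1(w;\bar q)\wedge w\neq\mathbf{0}\wedge w\leq g)\}. \]
\end{lemma}

\begin{proof}
For $g\in S$ we choose a real $X\in g$ and let $w_g$ be the degree of $\wh X$. By Lemma~\ref{lemma:tables}.1 we have $\mathbf{0}\neq w_g\leq g$. Hence $g$ is the only member of $G$ above $w_g$. By Theorem~\ref{theorem:coding} there are parameters $\bar q$ with which $\theta_1$ defines $\{\mathbf{0}\}\cup\{w_g\colon g\in S\}$. Then $G[\bar q]=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
A tuple $\bar p=(\bar p_1,\bar p_2,\bar p_3)$ of degrees defines a set $G$ by $\theta_1(\cdot\,;\bar p_1)$ and two ternary relations by $\theta_3(\cdot\,;\bar p_2)$ and $\theta_3(\cdot\,;\bar p_3)$. We call $\bar p$ \emph{correct} if the following conditions hold.
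\begin{enumerate}
\item
The set $G$ satisfies the assumption of Lemma~\ref{lemma:subsets}.
\item
The two relations are the graphs of operations on $G$ that satisfy the finitely many axioms for the nonnegative part of a discretely ordered commutative ring. Here zero, one, and the order are defined from the operations.
\item
For all $\bar q$, if $G[\bar q]$ contains the zero of $G$ and is closed under adding one, then $G[\bar q]=G$.
\end{enumerate}
Correctness is expressed by a single formula.

Let $\bar p$ be correct. The standard elements of $G$ form a countable set. By Lemma~\ref{lemma:subsets} and the third condition this set is all of $G$. So the structure is isomorphic to $(\IN,+,\cdot)$. By Lemma~\ref{lemma:subsets} again, the sets $G[\bar q]$ are exactly the subsets of $G$.

There is a correct tuple. Indeed, let $\bA$ be as in Lemma~\ref{lemma:generic}, let $g_i$ be the degree of $\wh A_i$, and apply Theorem~\ref{theorem:coding} to the relations
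\[ \{g_i\colon i\in\IN\},\quad\{(g_i,g_j,g_{i+j})\colon i,j\in\IN\},\quad\{(g_i,g_j,g_{i\cdot j})\colon i,j\in\IN\}. \]

Given a sentence $\varphi$ of second-order arithmetic, we let its number variables range over $G$ and its set variables over the sets $G[\bar q]$. Then $\varphi$ is true if, and only if, $\DD_r$ satisfies the sentence saying that this translation of $\varphi$ holds for all correct $\bar p$. Conversely, $\leq_r$ is an arithmetical relation between reals, so every sentence about $\DD_r$ can be translated into second-order arithmetic. Both translations are computable and can be made injective by padding. By Myhill's isomorphism theorem the two theories are computably isomorphic.
\end{proof}

\section{Left-computable Numbers with Prescribed Levels}
\label{section:levels}

Generic reals and one-time pads are not available among the left-computable numbers. Instead, we build approximations from hops that wait for an observer, following the idea of~\cite{DL2002,HJ2026}. From now on $\preceq$ is a preorder satisfying \eqref{eq:sandwich}, and $\alpha,\beta,\gamma,\xi$ denote left-computable numbers. Each number $\alpha$ comes with a computable, nondecreasing sequence $(\alpha_t)_t$ of dyadic numbers that converges to it and satisfies $\alpha-\alpha_0\leq1$. For given numbers any such sequence will do. Numbers that we construct come with the sequence from their construction.

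We measure time by busy beaver numbers, whose connection with complexity is well known~\cite{SUV2017}. We say that \emph{clock $i$ ticks} at stage $t$ if $t=0$ or if the machine defining $C$ halts after exactly $t$ steps on some program of length at most $2^i$. So clock $i$ ticks at most $2^{2^i+1}$ times. Let $\tau_i(t)$ be its last tick up to stage $t$, and let $T_i$ be its last tick altogether. The sequence $(T_i)_i$ is nondecreasing and unbounded, and $T_{i'}=\tau_{i'}(T_i)$ for $i'\leq i$. We have
\begin{equation}
\label{eq:clock}
 C(T_i)\leq2^i+O(i)\qquad\text{and}\qquad C(t)\geq2^i-O(i)\ \text{ for all }t\geq T_i.
\end{equation}
Indeed, $T_i$ can be computed from $i$ and the number of ticks, and from $i$ and any $t\geq T_i$ one can compute a string of complexity greater than $2^i$. From \eqref{eq:clock} we obtain, for every partial computable function $f$, for almost all $i$, and for all $j\leq i$:
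\begin{equation}
\label{eq:next-clock}
 \text{if }f(i,j,T_i)\text{ is defined, then }f(i,j,T_i)<T_{i+1}.
\end{equation}

\begin{definition}
Let $n_j:=16^j$. The \emph{level function} of $\alpha$ is the nondecreasing function
\[ \ell_\alpha(j):=\min\{i\geq j\colon\alpha-\alpha_{T_i}\leq2^{-n_j}\}. \]
A function $F\colon\IN\to\IZ$ is called \emph{regular} if it is nondecreasing and $F(j)=2j+O(1)$. A number is called \emph{regular} if its level function is regular. A regular function $F$ is called \emph{clocked} if there is a computably enumerable set $R\subseteq\IN^3$ such that, for almost all $j$ and all $i$,
\begin{equation}
\label{eq:clocked}
 F(j)>i\iff(j,i,T_i)\in R.
\end{equation}
\end{definition}

Computable regular functions are clocked. So is the level function of a regular number $\alpha$, because $\ell_\alpha(j)>i$ means that $i<j$ or $\alpha-\alpha_{T_i}>2^{-n_j}$.

For $h\in\IZ$ and large $j$ we write $F^h(j):=F(j+h)+h$. Note that $(F^h)^{h'}=F^{h+h'}$. \emph{All equations and inequalities between functions are meant to hold for almost all arguments.}

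\begin{lemma}
\label{lemma:compare}
\begin{enumerate}
\item
If $\alpha\preceq\beta$, then $\ell_\alpha\leq\ell_\beta+1\leq\ell_\beta^1$.
\item
If $\ell_\alpha^1\leq\ell_\beta$, then $\alpha\preceq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall repeatedly use two observations. From $\alpha\rs(n+1)$ one can compute a stage $t$ with $\alpha-\alpha_t\leq2^{-n}$. Conversely, from $n$, such a stage, and $O(1)$ bits one can compute $\alpha\rs(n+1)$.

1. Let $i:=\ell_\beta(j)$ and $n:=n_j+1$. As $j\leq i$, \eqref{eq:clock} gives $C(\beta\rs n)\leq2^i+O(i)$. If $\ell_\alpha(j)>i+1$, then from $\alpha\rs n$ one computes a stage beyond $T_{i+1}$, hence $C(\alpha\rs n)\geq2^{i+1}-O(i)$. Since $\log n=O(i)$, by \eqref{eq:sandwich} this happens for only finitely many $j$.

2. Let $j$ be large, $n_j<n\leq n_{j+1}$, and $i:=\ell_\alpha(j+1)$. Then $j\leq i<\ell_\beta(j)$. From $\beta\rs n$ one computes a stage $t$ with $\beta-\beta_t\leq2^{-n_j}$. Then $t>T_i$, hence $\alpha-\alpha_t\leq2^{-n}$. This shows $\alpha\leq_{rK}\beta$.
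\end{proof}

In the first construction every tick of a clock requests a hop, and the hop waits until the set $R$ has confirmed it.

\begin{lemma}
\label{lemma:realize}
For every clocked function $F$ there is a left-computable number $\xi$ with $\ell_\xi=F$.
\end{lemma}

\begin{proof}
Let $R[t]$ be the part of $R$ enumerated by stage $t$. We fix $j_0$ so large that, for $j\geq j_0$, \eqref{eq:clocked} holds, $j<F(j)\leq3j$, and $2j\cdot2^{8^j+1}\cdot2^{1-n_j}\leq2^{-n_j/2}$. A \emph{type} is a pair $(j,i)$ with $j_0\leq j\leq i<3j$, and $j$ is its \emph{scale}.

We start with $\xi_0:=0$. At stage $t>0$, for each type $(j,i)$ with $j\leq t$, we make a hop of this type, that is, we add $2^{1-n_j}$, provided that
\begin{itemize}
\item
no hop of this type was made at a stage $s$ with $\tau_i(t-1)<s<t$, and
\item
$(j,i',\tau_{i'}(t-1))\in R[t]$ for all $i'\leq i$.
\end{itemize}
There is at most one hop of type $(j,i)$ for each tick of clock $i$. So the hops of scale $j$ add up to at most $2^{-n_j/2}$. Hence the limit $\xi\leq1$ exists, and the hops of scales greater than $j$ add up to at most $2^{-n_j}$.

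Let $j$ be large. For $j\leq i<F(j)$ exactly one hop of type $(j,i)$ is made after stage $T_i$, by \eqref{eq:clocked}. The case $i=F(j)-1$ shows $\ell_\xi(j)\geq F(j)$. The stage of the last of these hops can be found from $F(j)-1$, $j$, and $T_{F(j)-1}$ by running the construction. By \eqref{eq:next-clock} it is smaller than $T_{F(j)}$. For $i\geq F(j)$ no hop of type $(j,i)$ is made after stage $T_{F(j)}$, because $(j,F(j),T_{F(j)})\notin R$. Thus, all hops of scale $j$ have been made by stage $T_{F(j)}$. Since $F$ is nondecreasing and unbounded and every scale has only finitely many hops, for large $j$ all hops of smaller scales have been made by then as well. This shows $\ell_\xi(j)\leq F(j)$.
\end{proof}

In the second construction a hop waits until each of several given numbers has responded to the previous one. The last hop of a scale may remain unanswered, but this costs only one bit.

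\begin{lemma}
\label{lemma:meet}
For regular numbers $\alpha_1,\ldots,\alpha_k$ there is a left-computable number $\xi$ with $\xi\preceq\alpha_1,\ldots,\xi\preceq\alpha_k$ and $\min_\nu\ell_{\alpha_\nu}\leq\ell_\xi^1$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the set of the given numbers. We start with $\xi_0:=0$. At stage $t>0$ we do the following for each $j\leq t$. Let $s$ be the stage of the previous hop of scale $j$, or $s:=0$ if there is none. If $\alpha_t-\alpha_s>2^{-n_j}$ for every $\alpha\in\mathcal{A}$, then we make a hop of scale $j$ by adding $2^{-2n_j}$. There are at most $2^{n_j}$ hops of scale $j$, and they add up to at most $2^{-n_j}$. So the limit $\xi\leq1$ exists. Let $s_j$ be the stage of the last hop of scale $j$, or $s_j:=0$ if there is none.

Let $j$ be large and $m:=\min_{\alpha\in\mathcal{A}}\ell_\alpha(j)$. Then $m\geq j+2$. Some $\alpha\in\mathcal{A}$ satisfies $\alpha-\alpha_{s_j}\leq2^{-n_j}$, since otherwise a further hop would be made. This implies $s_j>T_{m-1}$. Hence $\xi-\xi_{T_{m-1}}\geq2^{-2n_j}>2^{-n_{j+1}}$, and so $\ell_\xi(j+1)\geq m$.

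It remains to prove $\xi\leq_{rK}\alpha$ for $\alpha\in\mathcal{A}$. After a stage $t$ with $\alpha-\alpha_t\leq2^{-n_j}$ at most one hop of scale $j$ is made. The stage of the first hop of scale $j$ after $t$ is a partial computable function of $j$ and $t$. Taking $t=T_{\ell_\alpha(j)}$ and using \eqref{eq:next-clock}, we obtain $s_j\leq T_{\ell_\alpha(j)+1}$ for almost all $j$. As $\alpha$ is regular, there is a $d$ such that $\ell_\alpha(j')+1\leq\ell_\alpha(j)-1$ whenever $j'\leq j-d$.

Now let $j$ be large and $n_j<n\leq n_{j+1}$. From $\alpha\rs n$ we compute a stage $t$ with $\alpha-\alpha_t\leq2^{-n_j}$. Then $t>T_{\ell_\alpha(j)-1}$, so all hops of scales up to $j-d$ have been made by stage $t$. Each of the scales $j-d+1,\ldots,j$ has at most one later hop, and $d$ bits tell us which of them have one. The scales greater than $j$ contribute at most $2^{1-n}$. Hence $C(\xi\rs n\mid\alpha\rs n)=O(1)$.
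\end{proof}

The two constructions allow us to read minima and maxima of level functions from the order, up to a small error. We define
\begin{align*}
 \Inf(\alpha_1,\ldots,\alpha_k;\gamma)\ &:\Longleftrightarrow\ (\forall\xi)\ ((\xi\preceq\alpha_1\wedge\ldots\wedge\xi\preceq\alpha_k)\to\xi\preceq\gamma),\\
 \Sup(\alpha_1,\ldots,\alpha_k;\gamma)\ &:\Longleftrightarrow\ (\forall\xi)\ ((\alpha_1\preceq\xi\wedge\ldots\wedge\alpha_k\preceq\xi)\to\gamma\preceq\xi).
\end{align*}
Here and in the next section, subscripts distinguish different numbers and do not refer to stages.

\begin{corollary}
\label{corollary:infsup}
Let $\alpha_1,\ldots,\alpha_k$ be regular, and let $L$ and $U$ be the pointwise minimum and maximum of their level functions. Then, for every $\gamma$,
\begin{gather*}
 L^2\leq\ell_\gamma\ \Longrightarrow\ \Inf(\alpha_1,\ldots,\alpha_k;\gamma)\ \Longrightarrow\ L\leq\ell_\gamma^2,\\
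 \ell_\gamma^2\leq U\ \Longrightarrow\ \Sup(\alpha_1,\ldots,\alpha_k;\gamma)\ \Longrightarrow\ \ell_\gamma\leq U^2.
\end{gather*}
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:compare}.1 every common lower bound $\xi$ satisfies $\ell_\xi\leq L^1$, and every common upper bound $\xi$ satisfies $U\leq\ell_\xi^1$. With Lemma~\ref{lemma:compare}.2 this gives the two implications on the left.

Lemma~\ref{lemma:meet} provides a common lower bound $\xi$ with $L\leq\ell_\xi^1$. The function $U^1$ is clocked, because $U^1(j)>i$ means $U(j+1)>i-1$, and $T_{i-1}$ can be computed from $i$ and $T_i$. So Lemmas~\ref{lemma:realize} and~\ref{lemma:compare}.2 provide a common upper bound with level function $U^1$. Applying Lemma~\ref{lemma:compare}.1 to these two bounds gives the implications on the right.
\end{proof}

\section{Finite Graphs in the Degrees of Left-computable Numbers}
\label{section:graphs}

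In this section we prove Theorem~\ref{theorem:left}. Pairs of degrees will code subsets of $\IN$ up to finite differences. Since level functions are nondecreasing, a single large value affects a whole interval of arguments. This will let us recognize the residue classes modulo a given number, and they will be the vertices of a graph.

We fix $N\geq2$ and set $H:=1000N$. The parameters below depend on $N$, but the formulas do not. For a computable regular function $F$ let $\langle F\rangle$ be a number with level function $F$; it exists by Lemma~\ref{lemma:realize}. We use the functions
\[ D(j):=200\lfloor j/100\rfloor,\qquad E(j):=200\lceil j/100\rceil,\qquad a(j):=\lfloor(j+50)/100\rfloor. \]
We call a nondecreasing function $F$ \emph{high at $a$} if $F(100a-10)\geq200a+10$, and \emph{low at $a$} if $F(100a+10)\leq200a-10$. It cannot be both. It is high at almost all $a$ if, and only if, $D^{10}\leq F$, and it is low at almost all $a$ if, and only if, $F\leq E^{-10}$. We define
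\begin{align*}
 \Reg(\alpha)\ &:\Longleftrightarrow\ \langle j\mapsto2j-H\rangle\preceq\alpha\preceq\langle j\mapsto2j+H\rangle,\\
 \Fin(\alpha_1,\ldots,\alpha_k)\ &:\Longleftrightarrow\ \Inf(\alpha_1,\ldots,\alpha_k;\langle E\rangle),\\
 \Code(\alpha,\alpha')\ &:\Longleftrightarrow\ \Reg(\alpha)\wedge\Reg(\alpha')\\
 &\qquad\quad{}\wedge\Sup(\alpha,\alpha';\langle D^{12}\rangle)\wedge\Inf(\alpha,\alpha';\langle E^{-12}\rangle).
\end{align*}
By Lemma~\ref{lemma:compare}, $\Reg(\alpha)$ implies that $\alpha$ is regular, and $\Reg(\alpha)$ holds if $|\ell_\alpha(j)-2j|\leq H-3$ for almost all $j$. If $\Code(\alpha,\alpha')$ holds and $X\subseteq\IN$ differs only finitely from $\{a\colon\ell_\alpha\text{ is high at }a\}$, then we say that $(\alpha,\alpha')$ \emph{codes} $X$.

\begin{lemma}
\label{lemma:codes}
\begin{enumerate}
\item
Let $(\alpha,\alpha')$ code $X$. For almost all $a$, one of $\ell_\alpha,\ell_{\alpha'}$ is high at $a$ and the other one is low at $a$. In particular, $(\alpha',\alpha)$ codes $\IN\setminus X$. Some algorithm decides $a\in X$ from $a$ and $T_{200a-10}$, for almost all $a$.
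\item
If some algorithm decides $a\in Z$ from $a$ and $T_{200a-20}$, for almost all $a$, then $Z$ has a code.
\item
Let $\alpha_1,\ldots,\alpha_k$ be regular. If at almost every $a$ one of their level functions is low, then $\Fin(\alpha_1,\ldots,\alpha_k)$ holds. If at infinitely many $a$ all of them are high, then it fails. Hence, for first components of codes, $\Fin$ says that the coded sets have a finite intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Corollary~\ref{corollary:infsup} gives $D^{10}\leq\max(\ell_\alpha,\ell_{\alpha'})$ and $\min(\ell_\alpha,\ell_{\alpha'})\leq E^{-10}$. This is the first statement. So for large $a$ exactly one of $\ell_\alpha(100a)$ and $\ell_{\alpha'}(100a)$ exceeds $200a-10$. Both functions are clocked, so with $T_{200a-10}$ we can find out which one.

2. Let $F_Z(j):=200a(j)+20$ if $a(j)\in Z$, and $F_Z(j):=200a(j)-20$ otherwise. This function is regular. It is clocked: for $i<200a(j)-20$ we have $F_Z(j)>i$ in any case, and for all other $i$ we can compute $F_Z(j)$ from $j$, $i$, and $T_i$. The same applies to $F_{\IN\setminus Z}$. The maximum of the two functions is at least $D^{14}$, and their minimum is at most $E^{-14}$. By Lemma~\ref{lemma:realize} and Corollary~\ref{corollary:infsup} they are the level functions of a code of $Z$.

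3. Let $L$ be the minimum of the level functions. In the first case $L\leq E^{-10}$, hence $L^2\leq E$. In the second case $L(100a-10)>200a+2=E^2(100a-10)$ for infinitely many $a$. Now apply Corollary~\ref{corollary:infsup}.
\end{proof}

For $1\leq m\leq2N+1$ we set $V_m(j):=E(j+30)+200m-100$ and
\[ \Run_m(\alpha,\beta)\ :\Longleftrightarrow\ (\exists\xi)\ \bigl(\Reg(\xi)\wedge\Fin(\xi,\alpha,\beta)\wedge\xi\not\preceq\langle V_m\rangle\bigr). \]
The number $m$ enters this formula only through a parameter.

\begin{lemma}
\label{lemma:run}
Let $(\alpha,\alpha')$ code $X$, and let $(\beta,\beta')$ code $Z$. Then $\Run_m(\alpha,\beta)$ holds if, and only if, for infinitely many $a$ none of the numbers $a,\ldots,a+m-1$ belongs to $X\cap Z$.
\end{lemma}

\begin{proof}
Let $\xi$ witness $\Run_m(\alpha,\beta)$. By Lemma~\ref{lemma:compare}.2 there are infinitely many $j$ with $\ell_\xi(j+1)\geq V_m(j)$. For such a $j$ and $a:=\lceil(j+30)/100\rceil$ we have
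\[ \ell_\xi(100a-10)\geq\ell_\xi(j+1)\geq200(a+m-1)+100. \]
So $\ell_\xi$ is high at each of $a,\ldots,a+m-1$. By Lemma~\ref{lemma:codes}.3 it is high at only finitely many elements of $X\cap Z$. This proves one direction.

For the other direction we define
\[ g(a):=\min\{b\geq a\colon b\in X\cap Z\text{ or }b=a+m\},\qquad F(j):=200\,g(a(j))-10. \]
The function $F$ is nondecreasing and satisfies $|F(j)-2j|\leq H-3$. In order to decide whether $F(j)>i$, one needs to test $b\in X\cap Z$ only for numbers $b\geq a(j)$ with $200b-10\leq i$. By Lemma~\ref{lemma:codes}.1, for large $j$ this can be done with $T_i$. Thus $F$ is clocked, and Lemma~\ref{lemma:realize} gives a number $\xi$ with $\ell_\xi=F$. It satisfies $\Reg(\xi)$.

At every $a\in X\cap Z$ the function $F$ is low, and at almost every other $a$ one of $\ell_\alpha,\ell_\beta$ is low. So $\Fin(\xi,\alpha,\beta)$ holds. If $a\geq1$ and none of $a,\ldots,a+m-1$ belongs to $X\cap Z$, then
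\[ F(100a-50)=200(a+m)-10>200(a+m)-99=V_m(100a-50)+1. \]
As this happens for infinitely many $a$, Lemma~\ref{lemma:compare}.1 yields $\xi\not\preceq\langle V_m\rangle$.
\end{proof}

For $m\in\{N,N+1\}$ let $\Res_m(\alpha,\alpha')$ be the conjunction of $\Code(\alpha,\alpha')$, of $\neg\Run_m(\alpha,\alpha)$, and of
\begin{equation}
\label{eq:res}
 (\forall\beta,\beta')\ \bigl((\Code(\beta,\beta')\wedge\neg\Fin(\alpha,\beta'))\to\Run_{2m-1}(\alpha,\beta)\bigr).
\end{equation}

\begin{lemma}
\label{lemma:res}
Let $(\alpha,\alpha')$ code $X$. Then $\Res_m(\alpha,\alpha')$ holds if, and only if, $X$ differs only finitely from a residue class modulo $m$.
\end{lemma}

\begin{proof}
Note that for a code $(\beta,\beta')$ of a set $Z$ the formula $\neg\Fin(\alpha,\beta')$ says that $X\setminus Z$ is infinite.

Let $X$ differ only finitely from a residue class. Then $\Run_m(\alpha,\alpha)$ fails by Lemma~\ref{lemma:run}. For every large $a\in X\setminus Z$, the $2m-1$ numbers strictly between $a-m$ and $a+m$ lie outside $X\cap Z$. Hence \eqref{eq:res} holds.

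Conversely, let $\Res_m(\alpha,\alpha')$ hold. By a \emph{gap} of a set we mean the difference of two consecutive elements. By Lemma~\ref{lemma:run} the set $X$ is infinite and almost all of its gaps are at most $m$. Suppose that infinitely many gaps are smaller than $m$. Then there is an $e$ such that
\[ W:=\{a\colon a\equiv e\ (\mathrm{mod}\ 3m)\text{ and some }b\in X\text{ satisfies }a-m<b<a\} \]
contains infinitely many elements of $X$. Whether $a\in W$ depends only on the behaviour of $X$ strictly between $a-m$ and $a$. By Lemma~\ref{lemma:codes}.1, for large $a$ this can be determined with $T_{200a-20}$. So by Lemma~\ref{lemma:codes}.2 the set $Z:=\IN\setminus W$ has a code $(\beta,\beta')$.

The set $X\setminus Z$ is infinite. The two neighbours in $X$ of a large element of $X\setminus Z$ have distance at most $m-1$ and at most $m$ from it, and both belong to $Z$. Hence almost all gaps of the infinite set $X\cap Z$ are at most $2m-1$. By Lemma~\ref{lemma:run}, $\Run_{2m-1}(\alpha,\beta)$ fails. This contradicts \eqref{eq:res}. Thus, almost all gaps of $X$ are equal to $m$.
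\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:left}]
Let $\Gamma$ be a binary relation on $\{0,\ldots,N-1\}$, and let $\mathrm{id}$ be the equality relation on this set. For $\Delta\in\{\Gamma,\mathrm{id}\}$ let $\gamma_\Delta$ be the first component of a code of the decidable set
\[ \{a\colon(a\bmod N,\ a\bmod(N+1))\in\Delta\}. \]
By Lemmas~\ref{lemma:codes}.2 and~\ref{lemma:res}, the pairs satisfying $\Res_m$ are exactly the codes of residue classes modulo $m$, and every residue class has a code. Let $(\alpha,\alpha')$ code the class of $u<N$ modulo $N$, and let $(\beta,\beta')$ code the class of $v\leq N$ modulo $N+1$. By the Chinese remainder theorem and Lemma~\ref{lemma:codes}.3, $\neg\Fin(\alpha,\beta,\gamma_\Delta)$ is equivalent to $(u,v)\in\Delta$. Consequently, if $(\alpha_1,\alpha_1')$ and $(\alpha_2,\alpha_2')$ code the classes of $u_1,u_2<N$ modulo $N$, then
\[ (\exists\beta,\beta')\ \bigl(\Res_{N+1}(\beta,\beta')\wedge\neg\Fin(\alpha_1,\beta,\gamma_\Delta)\wedge\neg\Fin(\alpha_2,\beta,\gamma_{\mathrm{id}})\bigr) \]
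is equivalent to $(u_1,u_2)\in\Delta$. So, with suitable parameters, three fixed formulas define a set of pairs of degrees, an equivalence relation on it, and a binary relation such that the quotient is isomorphic to $(\{0,\ldots,N-1\},\Gamma)$.

For a sentence $\varphi$ about one binary relation let $\varphi^*$ be the following sentence about degrees: for all parameters with which the three formulas define a nonempty set, an equivalence relation on it, and a relation that respects this equivalence, the quotient satisfies $\varphi$. If $\varphi$ is logically valid, then so is $\varphi^*$. If $\varphi$ fails in a finite structure with at least two elements, then $\varphi^*$ fails in the $\preceq$-degrees.

Suppose that a decidable subset $S$ of the theory of the $\preceq$-degrees contains all valid sentences. Consider the set of all $\varphi$ that hold in both one-element structures and satisfy $\varphi^*\in S$. It is decidable, contains every valid sentence, and contains no sentence that fails in a finite structure. By Trakhtenbrot's inseparability theorem for the language with one binary relation symbol (see~\cite{BGG1997}) there is no such set. This proves the theorem.
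\end{proof}

\end{document}
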